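# On the slope of an arbitrary base change of a pencil of curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Tan proved that a base change which makes the branched fibres of a complex pencil semistable has slope at most 8. We show that this bound holds for every base change of a complex pencil, and we determine when it is attained. The proof also works in positive and mixed characteristic, where it covers all Galois base changes, however wildly ramified.

Let $f:S\to C$ be a relatively minimal fibration of a smooth projective surface over an algebraically closed field, with smooth generic fibre of genus $g\ge2$. Put
$$K_f^2=K_S^2-8(g-1)(g(C)-1),\qquad \chi_f=\chi(\mathcal O_S)-(g-1)(g(C)-1).$$
Let $\pi:\tilde C\to C$ be a base change of degree $d$, and let $\tilde f:\tilde S\to\tilde C$ be the relatively minimal model of the pullback. The invariants of $\pi$ are
$$K_\pi^2=K_f^2-\tfrac1dK_{\tilde f}^2,\qquad \chi_\pi=\chi_f-\tfrac1d\chi_{\tilde f},\qquad e_\pi=12\chi_\pi-K_\pi^2 .$$

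Over $\mathbb C$ these numbers are nonnegative, by Xiao [Xi] and Tan [Ta1]. Hence $K_\pi^2\le12\chi_\pi$. Tan [Ta2, Theorem B] improved this to $K_\pi^2\le8\chi_\pi$ when $\pi$ is *stabilizing*, that is, when the fibres of $\tilde f$ over the branch locus are semistable. Polizzi [Po] and Lu and Tan [LT] refined his inequality, and Ashikaga [As] computed its defect from the monodromy. These results all concern semistable reduction.

For a general $\pi$, Theorem A of [Ta2] writes $8\chi_\pi-K_\pi^2$ as a difference of two nonnegative numbers, which does not determine its sign. If the branched fibres are reduced, then $S\times_C\tilde C$ has isolated hypersurface singularities, and Enokizono's Durfee-type inequality [En] gives $K_\pi^2\le6\chi_\pi$. For nonreduced fibres the normalization of $S\times_C\tilde C$ need not be Gorenstein, and we know of no earlier general bound better than 12.

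**Definition I.** A finite extension of complete discretely valued fields with algebraically closed residue field is *admissible* if it is a tower of normal extensions. A base change is *admissible* if it induces an admissible extension at every point of $\tilde C$.

Over $\mathbb C$ every base change is admissible. In any characteristic, tame, Galois and purely inseparable base changes are admissible, and so are their compositions.

**Theorem A.** *Every admissible base change satisfies*
$$0\le K_\pi^2\le 8\chi_\pi .$$
*In particular this holds for every base change over $\mathbb C$, and then $\operatorname{Sign}(\tilde S)\ge d\operatorname{Sign}(S)$.*

There is a quantitative form. Take a regular surface birational to $\tilde S$, with morphisms $\rho$ to $\tilde S$ and $\Pi$ to $S$. Let
$$\Delta=\Pi^*K_{S/C}-\rho^*K_{\tilde S/\tilde C}.$$
This is a vertical divisor, so $\Delta^2\le0$.

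**Theorem B.** *If $\pi$ is admissible and each ramification index is a product of at most $\omega\ge1$ primes, then*
$$8\chi_\pi-K_\pi^2\ \ge\ -\frac{\Delta^2}{3\,\omega\, d}.$$
*For $\omega=1$ the constant $1/3$ is optimal.*

**Theorem C.** *Let $\pi$ be tame, for instance any base change over $\mathbb C$. For a point $\tilde c\in\tilde C$, let $e$ be the ramification index. Write the fibre of $f$ over $\pi(\tilde c)$ as $mF_0$, where $m$ is the greatest common divisor of its multiplicities. Then $K_\pi^2=8\chi_\pi$ if and only if one of the following holds at every $\tilde c$:*

1. *$e$ divides $m$;*
2. *$F_0$ is reduced, and the normalization of $S\times_C\tilde C$ has at worst rational double points over $\tilde c$.*

We prove these theorems over a complete discrete valuation ring of any characteristic, in the framework used by Eriksson, Halle and Nicaise [EHN]. They therefore apply to arithmetic surfaces too (Sect. 4.2). We do not settle the wild extensions that are not admissible, such as separable non-Galois extensions whose degree is the residue characteristic.

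The proof reduces to base changes of prime degree. We attach to each point of $S$ a multiplicity, and an index along each smooth ramified curve. These imitate the invariants of a foliation used by Seidenberg [Se] and by Camacho, Lins Neto and Sad [CLS], but we define them without differential forms. Only the points of multiplicity one need a close study, so wild singularities never have to be resolved explicitly.

**Notations.** We write $\{\alpha\}=\alpha-\lfloor\alpha\rfloor$. When a prime $n$ is fixed, $\bar j$ is the residue of $j$ in $\{0,\dots,n-1\}$. "Snc" means simple normal crossings. We use freely the basic facts on resolutions and rational singularities of excellent surfaces [Li].

## 1 Preliminaries and technical lemmas

### *1.1 Local invariants*

Let $R$ be a complete discrete valuation ring with algebraically closed residue field and fraction field $\mathbb K$. Let $X/\mathbb K$ be a smooth projective geometrically connected curve of genus $g\ge2$. An extension $\mathbb L/\mathbb K$ of degree $d$ has valuation ring $R[z]$, where $z$ is a uniformizer.

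Fix nonzero vectors in the Deligne pairing $\langle\omega_X,\omega_X\rangle$ and in $\det R\Gamma(X,\mathcal O_X)$. Let $V$ be a projective model of $X_{\mathbb L}$ whose relative canonical divisor $K_V$ is $\mathbb Q$-Cartier. Denote by $K_V^2$ and $\chi_V$ the orders of the two vectors with respect to $\langle K_V,K_V\rangle$ and $\det R\Gamma(V,\mathcal O_V)$, measured by the normalized valuation of $\mathbb L$. Put
$$\tau(V)=K_V^2-8\chi_V .$$
These numbers are multiplied by the degree under extension of scalars. Their differences for two models are given by the usual intersection and Riemann–Roch formulas ([De], [EHN, §4]). For example, blowing up a closed point of a regular model lowers $\tau$ by 1.

Let $S$ and $\tilde S$ be the minimal regular models of $X$ and $X_{\mathbb L}$. Put $K_\pi^2=K_S^2-\frac1dK_{\tilde S}^2$ and $\chi_\pi=\chi_S-\frac1d\chi_{\tilde S}$. These do not depend on the chosen vectors, and
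$$8\chi_\pi-K_\pi^2=\tfrac1d\tau(\tilde S)-\tau(S).\tag{1}$$
For a global base change, $dK_\pi^2$, $d\chi_\pi$ and $\Delta^2$ are the sums of their local counterparts over the points of $\tilde C$. So we work locally from now on. The closed fibre of $S$ is denoted by $F$.

### *1.2 The normalization of a base change*

Let $\mathbb L/\mathbb K$ be normal of degree $d$, and let $S$ be any regular model of $X$. Let $\phi:V\to S$ be the normalization of $S\otimes R[z]$.

The sheaf $\mathcal A=\phi_*\mathcal O_V$ is locally free. It contains $\mathcal O_S[z]$, with equality over $X$. Thus $\det\mathcal A=\mathcal O_S(M)$ for an effective vertical divisor $M$. Let $\mathcal A_j\subset\mathcal A$ consist of the elements of degree at most $j$ in $z$. The leading coefficient identifies $\mathcal A_j/\mathcal A_{j-1}$ with a fractional ideal.

**Lemma 1.1.** *We have $K_V=\phi^*(K_S-2M/d)$. If $\mathcal A_j/\mathcal A_{j-1}=\mathcal O_S(G_j)$ for $0\le j<d$, then*
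$$\tau(V)-d\,\tau(S)=-4\sum_j\,(G_j-M/d)^2 .\tag{2}$$

*Proof.* We have $K_V=\phi^*K_S-\mathfrak c$, where $\mathfrak c$ is the conductor divisor. Since $\mathcal O_S[z]$ is Gorenstein, $\phi_*\mathfrak c=2M$. The group $\operatorname{Aut}(\mathbb L/\mathbb K)$ preserves $\mathfrak c$ and permutes transitively the curves over each component of $F$. So $\mathfrak c=\phi^*(2M/d)$, and
$$K_V^2-dK_S^2=-4K_SM+4M^2/d.$$
Under the last hypothesis, $\sum G_j=M$ and
$$\chi_V-d\chi_S=\chi(\mathcal A/\mathcal O_S[z])=\tfrac12\sum G_j(G_j-K_S).$$
This gives (2). **Q.E.D.**

### *1.3 Hirzebruch–Jung chains*

Let $n$ be a prime. Consider a singularity resolved by a chain of $r$ smooth rational curves with self-intersections $-c_i\le-2$ and determinant $n$. Write $n/q=[c_1,\dots,c_r]$ for the continued fraction $c_1-1/(c_2-\cdots)$. Let $qq'\equiv1\pmod n$ with $0<q'<n$.

Let $K^2$ be the self-intersection of the discrepancy divisor, and let $s(q,n)$ be the Dedekind sum. The following formulas are classical ([Ta2, §5], [HZ], [My]):
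$$-K^2=\sum(c_i-2)+\frac{q+q'+2}n-2,\qquad 12\,s(q,n)=\frac{q+q'}n+\sum(c_i-3).\tag{3}$$
For $a,b$ prime to $n$, put
$$P(a,b)=4\sum_{j=0}^{n-1}\big(\{ja/n\}-\{jb/n\}\big)^2\ \ge0 .$$
This is symmetric and depends only on $b/a$ modulo $n$.

**Lemma 1.2.** *We have $n-1-r+K^2\ge0$ and $P(1,-q)=P(1,-q')=\frac23(n-1-r-K^2)$.*

*Proof.* We have $n\ge(c_1-1)q+1\ge q+c_1-1$. By induction, $n\ge1+\sum(c_i-1)$. By (3), $r-K^2\le\sum(c_i-1)$, which proves the inequality.

For the identity, combine (3) with $P(1,-q)=8\big(s(1,n)+s(q,n)\big)$ and $12s(1,n)=n-3+2/n$. **Q.E.D.**

## 2 On base changes of prime degree

In this section and in Sects. 3.1 and 3.2, $\mathbb L/\mathbb K$ is normal of prime degree $n$, and $S$ is any regular model of $X$. Put
$$\gamma=\frac{n^2-1}{3n},\qquad \kappa(m)=\frac{((n-1)m-n)^2}{n}.$$
A component $\Gamma$ of $F$ is *ramified* if $\phi^*\Gamma=n\hat\Gamma$ for a curve $\hat\Gamma$. Otherwise $\phi^*\Gamma$ is reduced. Let $B$ be the sum of the ramified components. We call a closed point $x\in S$ *ordinary* if $V$ is regular over $x$.

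### *2.1 The multiplicity of a point*

Let $\Gamma$ be a component of $F$, with local equation $u$. We work at its generic point. Choose a basis $1,w$ of $\mathcal A_1$ with $w=(z-\alpha)/u^c$. Since $\mathcal A_1$ is saturated in $\mathcal A$, the elements $1,w$ are independent modulo $u\mathcal A$.

*Suppose $\Gamma$ is not ramified.* Then $\mathcal A/u\mathcal A$ is either a field of degree $n$ over the function field of $\Gamma$, or a product of $n$ copies of that function field. In the first case $w$ generates it, since $n$ is prime. In the second case $\mathbb L/\mathbb K$ is cyclic of prime degree, so all differences of distinct conjugates of $z$ have the same valuation. The $n$ components of $w$ are not all equal, so they are pairwise distinct. In both cases $1,w,\dots,w^{n-1}$ is a basis of $\mathcal A$. Put $a_\Gamma=0$.

*Suppose $\Gamma$ is ramified.* After changing $\alpha$, the element $w$ has order $a_\Gamma$ along $\hat\Gamma$, with $0<a_\Gamma<n$. The elements $w^j/u^{\lfloor ja_\Gamma/n\rfloor}$, for $0\le j<n$, have orders $0,\dots,n-1$ in some arrangement. Hence they form a basis.

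Let $A$ be the divisor with coefficient $nc+a_\Gamma$ along each $\Gamma$, and put
$$D=A-B\ \ge 0,\qquad G_j=\lfloor jA/n\rfloor .$$
We have shown that $\mathcal A_j/\mathcal A_{j-1}=\mathcal O_S(G_j)$ in codimension one. Summing over $j$ and using Lemma 1.1, we get
$$M=\tfrac{n-1}2D,\qquad K_V=\phi^*\big(K_S-\tfrac{n-1}nD\big).\tag{4}$$

Let $\sigma:S_1\to S$ be the blowing-up of a closed point $x$, with exceptional curve $E$. We mark the objects attached to $S_1$ by the subscript 1. The *multiplicity* of $x$ is the integer $m=m_x$ defined by
$$D_1=\sigma^*D+mE.$$
By (4), the colength of $\sigma^*\mathcal A$ in $\phi_{1*}\mathcal O_{V_1}$ at the generic point of $E$ is $\frac{n-1}2m$. In particular $m\ge0$. Also by (4),
$$K_{V_1/V}=\big(1-\tfrac{n-1}nm\big)\phi_1^*E,\qquad K_{V_1}^2=K_V^2-\kappa(m),\qquad D_1^2=D^2-m^2.\tag{5}$$

If $x$ has more than one preimage, then it has $n$ preimages. In that case $\phi$ is étale over $x$ and $m=0$.

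**Lemma 2.1.** *Suppose $x$ has a single preimage $y$.*

(a) *If $m\le1$, then $E$ is ramified. If $m=1$, then $n$ is odd.*

(b) *The point $x$ is ordinary if and only if $m=0$.*

*Proof.* (a) We have $\mathcal A_x=\mathcal O_{S,x}+\mathfrak m_y$, and $\mathfrak m_y$ vanishes on every curve over $E$. Suppose $\phi_1^*E$ is reduced. Then $\sigma^*\mathcal A$ has image of rank one in $\phi_{1*}\mathcal O_{V_1}|_E$. The colength is then at least $n-1$, so $m\ge2$. The second assertion holds because the colength is an integer.

(b) Let $m=0$. By (a), $\mathcal A_x\otimes\mathcal O_{S_1,E}$ is a discrete valuation ring, totally ramified over $\mathcal O_{S_1,E}$. Its maximal ideal is generated by $\mathfrak m_y$, so it has a uniformizer $\xi\in\mathfrak m_y$. The powers $1,\xi,\dots,\xi^{n-1}$ are independent modulo $\mathfrak m_x\mathcal A_x$, so $\mathcal A_x=\mathcal O_{S,x}[\xi]$. The norm of $\xi$ has order one along $E$, so it does not lie in $\mathfrak m_x^2$. Hence $\mathcal A_x$ is regular.

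Conversely, let $y$ be regular. All discrepancies over $y$ are positive, so $m\le1$ by (5). If $m=1$, then $K_{V_1/V}=\hat E$. The only divisor of discrepancy one over a regular point is that of its blowing-up, so $\hat E^2=-1$. This contradicts $\hat E^2=-1/n$. **Q.E.D.**

### *2.2 The index along a ramified curve*

Let $\Gamma$ be ramified and smooth at $x$, with local equation $u$. Then $\hat\Gamma\to\Gamma$ is an isomorphism near $x$. The sheaves
$$\mathcal N_j=\mathcal O_V(-j\hat\Gamma)/\mathcal O_V(-(j+1)\hat\Gamma)$$
are torsion free of rank one on $\hat\Gamma$, hence invertible near $x$.

Let $\xi_j$ generate $\mathcal N_j$ at $x$, and let $\epsilon_j\ge0$ be the order at $x$ of $(\xi_j^n/u^j)|_{\hat\Gamma}$. It depends only on $j$ modulo $n$, and $\epsilon_0=0$. The *index* of $\Gamma$ at $x$ is
$$i_x(\Gamma)=\frac{2}{n(n-1)}\sum_{j=1}^{n-1}\epsilon_j .$$

**Lemma 2.2.** (a) *We have $i_x(\Gamma)=0$ if and only if $x$ is ordinary. Otherwise $i_x(\Gamma)\ge1$. If $i_x(\Gamma)=1$, then $\epsilon_j=\overline{j\lambda}$ for some $\lambda$ prime to $n$.*

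(b) *If $\Gamma$ is smooth, then $\sum_{x\in\Gamma}i_x(\Gamma)=-(D+\Gamma)\Gamma$.*

(c) *Blow up a point $x$. If $E$ is ramified, then its indices add up to $m_x+1$. If $\Gamma$ is ramified and smooth at $x$, then its strict transform has index $i_x(\Gamma)-m_x+1$ at its point on $E$.*

*Proof.* (a) The product $\xi_j\xi_k$ is a section of $\mathcal N_{j+k}$. So $\epsilon_j+\epsilon_k-\epsilon_{j+k}$ is a nonnegative multiple of $n$. Hence $\epsilon_j\equiv j\epsilon_1\pmod n$. Moreover, if one of $\epsilon_1,\dots,\epsilon_{n-1}$ vanishes, then all of them vanish.

Now $\epsilon_1=0$ means that the smooth curve $\hat\Gamma$ is Cartier over $x$. This is equivalent to $V$ being regular there. In the remaining case $\epsilon_j+\epsilon_{n-j}\ge n$ for $0<j<n$, so the index is at least 1. Equality forces $0<\epsilon_j<n$.

(b) The sheaf $\mathcal A|_\Gamma$ is filtered with quotients $\mathcal N_0,\dots,\mathcal N_{n-1}$. The map $\mathcal N_j^{\otimes n}\to\mathcal O_\Gamma(-j\Gamma)$ gives
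$$n\deg\mathcal N_j=-j\Gamma^2-\sum_x\epsilon_j.$$
Sum over $j$ and use (4).

(c) Apply (b) to $E$, and to $\Gamma$ before and after the blowing-up. The assertion is local, so the singular points of $\Gamma$ may be resolved first. **Q.E.D.**

### *2.3 Simple points*

**Definition 2.3.** A point $x$ is *simple* if $i_x(\Gamma)=1$ for some ramified component $\Gamma$ which is smooth at $x$. A point which is neither ordinary nor simple is *bad*.

Let $r_x$ be the number of exceptional curves over $x$ in the minimal resolution of $V$. Let $K_x^2$ be the self-intersection of the discrepancy divisor over $x$. For a simple point we put
$$P_x=\tfrac23(n-1-r_x-K_x^2),\qquad \theta_x=n-1-r_x+K_x^2 .$$

**Lemma 2.4.** *Let $i_x(\Gamma)=1$, with $\lambda$ as in Lemma 2.2.*

(a) *The point $y$ over $x$ is resolved by a Hirzebruch–Jung chain of determinant $n$. The strict transform of $\hat\Gamma$ meets the chain transversally at one end. Moreover $P_x=P(1,\lambda)$ and $\theta_x\ge0$.*

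(b) *If a ramified component $\Gamma_2$ is smooth at $x$ and transversal to $\Gamma$ there, then $i_x(\Gamma_2)=1$.*

(c) *Blow up $x$. Then one of the following holds.*

- *$m_x=1$, the curve $E$ is ramified and has exactly two simple points, and its other points are ordinary.*
- *$m_x=2$, the curve $\phi_1^*E$ is irreducible, and all points of $E$ are ordinary.*

*Proof.* (a) Choose $a$ with $0<a<n$ and $a\lambda\equiv1\pmod n$. Put $\xi=\xi_a$ and $\eta=\xi^n/u^a$. Then $\eta$ restricts to a local parameter on $\hat\Gamma$. For $0\le j<n$ we have $\epsilon_{ja}=j$, so $\xi^j/u^{\lfloor ja/n\rfloor}$ generates $\mathcal N_{\overline{ja}}$. It follows that $\mathfrak m_y$ is generated by $u$, $\eta$ and these elements with $j\ge1$.

Consider the monoid of the monomials $\xi^ju^k$ with $j\ge0$ and $aj+nk\ge0$. It lies in $\mathcal O_{V,y}$, it is saturated of rank two, and its nontrivial elements generate $\mathfrak m_y$. So it makes $\mathcal O_{V,y}$ log regular in the sense of Kato. By [Ka, (10.4)], such a ring is resolved by subdividing the dual cone, as for a toric surface. Here the cone is that of the singularity $\frac1n(1,-a)$, and $\hat\Gamma$ is one of the two boundary curves. Now apply Lemma 1.2 and $P(1,a)=P(1,\lambda)$.

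For (b) and (c), write $\operatorname{div}\xi=a\hat\Gamma+H$ near $y$. Then $nH=\operatorname{div}\eta$, so
$$(\phi_*H\cdot\Gamma)_x=1.\tag{6}$$

(b) The function $u$ is a local parameter on $\hat\Gamma_2\cong\Gamma_2$. Subtracting a multiple of $u$ from $\xi$ does not change its class in $\mathcal N_a$. So we may assume that $\xi$ vanishes on $\hat\Gamma_2$. By (6), $H=\hat\Gamma_2$.

Then $\xi^j/u^{\lfloor ja/n\rfloor}$ has divisor $j\hat\Gamma_2+\overline{ja}\,\hat\Gamma$. So the number $\epsilon_j$ of $\Gamma_2$ is at most $\overline{ja}$, and $i_x(\Gamma_2)\le1$. Equality holds because $x$ is not ordinary.

(c) Suppose $a<n-1$. By (6), the norm of $\xi$ has order $a+1<n$ at $x$. Since $\xi$ vanishes on every curve over $E$, the curve $E$ must be ramified. The curves over $E$ and over the strict transform of $\Gamma$ then have intersection number $1/n$. So the point where $E$ meets this strict transform is not ordinary.

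The index of the strict transform at that point is $2-m_x$, so $m_x=1$ and the point is simple. By (b), $E$ also has index 1 there. The indices of $E$ add up to 2. Hence $E$ has exactly one further point which is not ordinary, and it has index 1.

Suppose $a=n-1$. Then $y$ is resolved by a single curve $Z$ with $Z^2=-n$. Two general elements of $\mathfrak m_x$ pull back to divisors $cZ+H_1$ and $cZ+H_2$ with $c\ge1$, and
$$n=c^2n+H_1H_2 .$$
So $c=1$ and $\mathfrak m_x$ generates $\mathcal O(-Z)$. Therefore $V_1$ is the minimal resolution of $y$, and $\phi_1^*E=Z$. The discrepancy of $Z$ is $-(n-2)/n$, so $m_x=2$ by (5). **Q.E.D.**

### *2.4 A lower bound for $\tau(V)$*

**Proposition 2.5.** *If $F_{\rm red}$ is snc at every bad point, then*
$$\tau(V)-n\tau(S)\ \ge\ -\gamma D^2+\sum_{x\ \rm simple}P_x .\tag{7}$$

*Proof.* *Step 1: reduction to the case where $F_{\rm red}$ is snc everywhere.* Blow up an ordinary or simple point $x$. We claim that no bad point appears, and that the difference of the two sides of (7) does not change. Repeating this gives the reduction.

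Since $V$ has at worst a rational singularity over $x$, we have $\chi_{V_1}=\chi_V$. Put $P_x=0$ for ordinary points. By (5), the difference changes by
$$n-\kappa(m)-\gamma m^2+P_x-\sum_{x'\in E}P_{x'}.\tag{8}$$
This is zero if $\phi$ is étale over $x$. Otherwise there is a single curve over $E$. The number $\nu_x=r_x+K_x^2$ can be computed from any resolution, so
$$\nu_x=1-\kappa(m)+\sum_{x'\in E}\nu_{x'}.$$
There are three cases.

- If $m=0$, then $E$ is ramified and its indices add up to 1. So it has one simple point $x'$, and its other points are ordinary. Here $\nu_{x'}=n-1$, so $P_{x'}=0$.
- If $m=1$, then $E$ has two simple points. We get $P_x-\sum P_{x'}=-2\gamma$, while $n-\kappa(1)-\gamma=2\gamma$.
- If $m=2$, then all points of $E$ are ordinary, and $P_x=\frac23(n-2+\kappa(2))=4\gamma+\kappa(2)-n$.

In each case (8) vanishes.

*Step 2: a local basis.* Assume that $F_{\rm red}$ is snc, and let $x$ be a closed point. Choose parameters $u,v$ at $x$ such that $F_{\rm red}\subset\{uv=0\}$. Let $a,b$ be the numbers $a_\Gamma$ of the two axes, with the value 0 for an axis which is not in $F$.

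The sheaf $\mathcal A_1$ is reflexive, hence locally free. So it has a basis $1,w$ at $x$, and the leading coefficient of $w$ generates $\mathcal O_S(G_1)$. The restrictions of $w$ to the ramified branches are functions on these branches, with the same value at $x$. Subtracting an element of $\mathcal O_{S,x}$, we may assume that they vanish. By Sect. 2.1, $w$ then has order exactly $a_\Gamma$ along each ramified branch $\hat\Gamma$.

Hence the elements
$$w_j=w^j\big/u^{\lfloor ja/n\rfloor}v^{\lfloor jb/n\rfloor},\qquad 0\le j<n,$$
lie in $\mathcal A_x$, and their leading coefficients generate $\mathcal O_S(G_j)$. So they form a basis of $\mathcal A_x$, and $\mathcal A_j/\mathcal A_{j-1}=\mathcal O_S(G_j)$ everywhere.

Suppose that $\Gamma=\{u=0\}$ is ramified. Let $h=h_x(\Gamma)\ge0$ be the order at $x$ of the restriction to $\hat\Gamma$ of the regular function $w^n/u^av^b$. The basis element $w_j$ generates $\mathcal N_{\overline{ja}}$. Therefore
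$$\epsilon_{ja}=jh+\overline{jb}\qquad(0\le j<n).\tag{9}$$
Thus $i_x(\Gamma)=h+1$ if $x$ is a node of $B$, and $i_x(\Gamma)=h$ otherwise. By Lemma 2.2(b),
$$\sum_x h_x(\Gamma)=-(D+B)\Gamma=-A\Gamma.$$

*Step 3: the computation.* For $a$ prime to $n$, put $s_a(j)=\{ja/n\}-\frac{n-1}{2n}$. Then
$$G_j-M/n=s_1(j)A-\sum_{\Gamma\subset B}s_{a_\Gamma}(j)\,\Gamma,\qquad 8\sum_js_a(j)s_b(j)=2\gamma-P(a,b).$$
Expanding (2), we obtain
$$\tau(V)-n\tau(S)=-\gamma D^2+\sum_{\Gamma\subset B}\ \sum_{x\in\Gamma}h_x(\Gamma)P(1,a_\Gamma)+\sum_{\text{nodes of }B}P(a,b).$$
All terms in the sums are nonnegative. Let $x$ have index 1 on $\Gamma$. By (9), there are two possibilities. Either $x$ is a node of $B$, $h=0$ and $\lambda\equiv b/a$; or $x$ is not a node of $B$, $h=1$ and $\lambda\equiv1/a$. In both cases $x$ contributes at least $P(1,\lambda)=P_x$. **Q.E.D.**

## 3 On the invariants of an admissible base change

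### *3.1 Blowing up a bad point*

Put
$$W(m)=\tfrac32\big(\gamma m^2-n-\tfrac13\kappa(m)\big)=\frac{(n-1)m(m+n)}n-2n .$$
This will be the contribution of a blowing-up of multiplicity $m$ to the final inequality. It increases with $m$, and
$$W(1)=-n-\tfrac1n,\qquad W(2)=2-\tfrac4n\ \ge0 .$$
So we must compensate for the points of multiplicity one.

Let $n$ be odd and $k\in\{2,3\}$. A *$k$-tail* is a ramified smooth rational curve $E$ with $E^2=-k$ which has index 1 at one point and index 0 elsewhere.

**Lemma 3.1.** *Let $E$ be a $k$-tail with simple point $x$. Then $n>k$. After the minimal resolution over $x$, one can contract successively $t=\lfloor n/k\rfloor$ curves lying over $E$ as $(-1)$-curves. Moreover*
$$\theta_x+2t=\frac{3n}2-2+\frac1{2n}\quad(k=2),\qquad \theta_x+2t\ge\frac{4n}3-\frac{10}3+\frac4{3n}\quad(k=3).$$

*Proof.* Let the chain be $n/q$, read from the end which meets $\hat E$. The strict transform of $\hat E$ has self-intersection $-(k+q)/n$. This is an integer and $k+q<2n$. So it equals $-1$, and $q=n-k>0$.

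The chain $n/(n-k)$ begins with $t-1$ entries equal to 2. These curves can be contracted after $\hat E$. The remaining data are as follows.

| $k$ | $n$ | rest of the chain | $r_x$ | $K_x^2$ |
|---|---|---|---|---|
| 2 | $2t+1$ | $3$ | $t$ | $-t/n$ |
| 3 | $3t+1$ | $4$ | $t$ | $-4t/n$ |
| 3 | $3t+2$ | $3,2$ | $t+1$ | $-2t/n$ |

Thus $\theta_x+2t$ equals $\frac{(n-1)(3n-1)}{2n}$, $\frac{4(n-1)^2}{3n}$ and $\frac{(n-2)(4n-2)}{3n}$ respectively. **Q.E.D.**

**Lemma 3.2.** *Let $x$ be a bad point. There is a sequence of at most three blowings-up over $x$, starting at $x$, together with a possibly empty union $T$ of its exceptional curves and an integer $t\ge0$, such that:*

1. *$T$ contains no bad point.*
2. *After the minimal resolution over the simple points of $T$, one can contract successively $t$ curves lying over $T$ as $(-1)$-curves.*
3. *With the first sum taken over the centres of the blowings-up,*
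$$\sum W(m)+\sum_{x'\in T\ \rm simple}\theta_{x'}+2t\ \ge0.\tag{10}$$

*Proof.* If $m_x\ge2$, blow up $x$ and take $T=\emptyset$, $t=0$.

Otherwise $m_x=1$. Then $n$ is odd, the exceptional curve $E_1$ is ramified, and its indices add up to 2.

*Case 1: $E_1$ has two points $x',x''$ of index 1.* Take $T=E_1$. After resolving over $x'$ and $x''$, the curves over $x$ form a chain of smooth rational curves. Since $\hat E_1^2=-1/n$, its determinant is $n\cdot n\cdot\frac1n=n$. Contract $(-1)$-curves until the resolution is minimal, and let $t$ be their number. We obtain a Hirzebruch–Jung chain of determinant $n$, with
$$r_x=r_{x'}+r_{x''}+1-t,\qquad K_x^2=K_{x'}^2+K_{x''}^2-\tfrac1n+t .$$
The left side of (10) is therefore $n-1-r_x+K_x^2$. This is nonnegative by Lemma 1.2.

In the other cases $E_1$ has index 2 at one point $x_1$ and index 0 elsewhere. Blow up $x_1$, with exceptional curve $E_2$. We keep the same names for strict transforms. The index of $E_1$ at $x_2=E_1\cap E_2$ is $3-m_{x_1}$, so $1\le m_{x_1}\le3$. If $m_{x_1}=3$, then $\hat E_1$ lies in the regular locus and has self-intersection $-2/n$. This is impossible, since $n$ is odd.

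*Case 2: $m_{x_1}=2$.* Then $T=E_1$ is a 2-tail. By Lemma 3.1, the left side of (10) is
$$W(1)+W(2)+\frac{3n}2-2+\frac1{2n}=\frac{n^2-9}{2n}\ge0 .$$

*Case 3: $m_{x_1}=1$.* Then $E_2$ is ramified, its indices add up to 2, and $i_{x_2}(E_1)=2$. The point $x_2$ is not ordinary, and Lemma 2.4(b) excludes $i_{x_2}(E_2)=1$. So $E_2$ has index 2 at $x_2$ and index 0 elsewhere.

Blow up $x_2$, with exceptional curve $E_3$. Both $E_1$ and $E_2$ now have index $3-m_{x_2}$ at their points on $E_3$. The value $m_{x_2}=3$ is impossible as before, because $\hat E_2^2=-2/n$. If $m_{x_2}=1$, then $E_3$ is ramified and has index 1 at each of these two points. This contradicts Lemma 2.4(b).

So $m_{x_2}=2$. Then $E_1$ is a 3-tail and $E_2$ is a 2-tail, and they are disjoint. In particular $n\ge5$. Take $T=E_1\cup E_2$. By Lemma 3.1, the left side of (10) is at least
$$2W(1)+W(2)+\Big(\frac{3n}2-2+\frac1{2n}\Big)+\Big(\frac{4n}3-\frac{10}3+\frac4{3n}\Big)=\frac{5(n-5)(n+1)}{6n}\ge0 .$$
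**Q.E.D.**

### *3.2 The inequality in prime degree*

**Theorem 3.3.** *Let $S$ be any regular model, and let $Y$ be the minimal resolution of $V$. Then*
$$\tau(Y)-n\tau(S)\ \ge\ -\frac{n^2-1}{3n}D^2-\frac13K_{Y/V}^2 .\tag{11}$$

*Proof.* Each exceptional curve of $Y\to V$ defines a divisorial valuation on the function field of $X$. Choose a sequence of blowings-up $S^\sharp\to S$ such that all these valuations appear as curves on $S^\sharp$ and the reduced fibre of $S^\sharp$ is snc. Let $V^\sharp$ be the corresponding normalization. No curve of $Y$ is contracted on $V^\sharp$. So $V^\sharp\dashrightarrow Y$ is a morphism, by Zariski's main theorem.

Start from $S$. As long as there is a bad point at which the map to $S^\sharp$ is undefined, apply Lemma 3.2 at that point. Each application extracts a new exceptional curve of $S^\sharp\to S$, so the process stops at a model $S'$.

Near each bad point of $S'$ the map to $S^\sharp$ is a morphism. There the reduced fibre is snc, and the normalization $V'$ maps to $Y$. In particular Proposition 2.5 applies to $S'$.

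The curves $T$ produced by Lemma 3.2 contain no bad points. So later steps do not affect them, and they are pairwise disjoint. Resolve $V'$ minimally over all simple points, and then make all the contractions given by Lemma 3.2. Let $N$ be the total number of contractions, and let $V^*$ be the resulting model. It still maps to $V$.

We claim that $V^*\dashrightarrow Y$ is a morphism. On the regular locus this holds because every resolution of $V$ dominates $Y$. The singular points lie over bad points of $S'$, and near them $V^*=V'$. This proves the claim.

Since exceptional divisors are negative definite, we get
$$K_Y^2\ \ge\ K_{V^*}^2=K_{V'}^2+\sum_{x\ \rm simple}K_x^2+N .$$
Also $\chi_Y\le\chi_{V'}$, because $\chi_Y$ can be computed on a resolution of $V'$. Now use $K_{Y/V}^2=K_Y^2-K_V^2$, Proposition 2.5 for $S'$, and (5) for each blowing-up in $S'\to S$:
$$\begin{aligned}
&\tau(Y)-n\tau(S)+\gamma D^2+\tfrac13K_{Y/V}^2\\
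&\quad\ge\ \tau(V')-n\tau(S)+\gamma D^2+\tfrac13\big(K_{V'}^2-K_V^2\big)+\tfrac43\Big(\sum_{x\ \rm simple} K_x^2+N\Big)\\
&\quad\ge\ \sum\big(\gamma m^2-n-\tfrac13\kappa(m)\big)+\sum_{x\ \rm simple}\big(P_x+\tfrac43K_x^2\big)+\tfrac43N\\
&\quad=\ \tfrac23\Big(\sum W(m)+\sum_{x\ \rm simple}\theta_x+2N\Big).
\end{aligned}$$
The last bracket is a sum of expressions (10) and of the numbers $\theta_x\ge0$ for the remaining simple points. So it is nonnegative. **Q.E.D.**

### *3.3 Proof of Theorems A and B*

Now let $S$ be the minimal regular model.

*Prime degree.* Let $\mathbb L/\mathbb K$ be normal of prime degree $n$. Let $\Pi:Y\to S$ be the natural map, and let $\rho:Y\to\tilde S$ contract $c$ curves. Put
$$\Delta_0=\Pi^*K_S-K_Y=\tfrac{n-1}n\Pi^*D-K_{Y/V},\qquad Q=K_{Y/\tilde S},\qquad \Delta=\Delta_0+Q .$$
Since the resolution $Y\to V$ is minimal, $K_{Y/V}\le0$. So $\Delta\ge0$. As $K_S$ and $K_{\tilde S}$ are nef,
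$$nK_\pi^2=\Delta\,(\Pi^*K_S+\rho^*K_{\tilde S})\ge0 .$$
We have $D^2\le0$ and $Q^2=K_YQ=-c$. Also
$$\Delta_0^2=\tfrac{(n-1)^2}nD^2+K_{Y/V}^2,\qquad \Delta^2=\Delta_0^2+2\,\Pi^*K_S\cdot Q+c\ \ge\Delta_0^2 .$$
Hence (11) gives
$$\tau(\tilde S)-n\tau(S)\ \ge\ c-\tfrac13\Delta_0^2\ \ge\ -\tfrac13\Delta^2\ \ge0 .\tag{12}$$

*The general case.* Galois groups of finite extensions of $\mathbb K$ are solvable. So an admissible extension is a tower of normal extensions of prime degree. There are at most $\omega$ steps. The invariant $K_\pi^2$ is a positive linear combination of those of the steps, so it is nonnegative.

Let $\Delta_1,\Delta_2,\dots$ be the divisors $\Delta$ of the steps, pulled back to one regular model of $X_{\mathbb L}$. Their sum is $\Delta$. The intersection form on vertical divisors is negative semidefinite. So (1), (12) and the Cauchy–Schwarz inequality give
$$8\chi_\pi-K_\pi^2\ \ge\ -\frac1{3d}\sum_i\Delta_i^2\ \ge\ -\frac{\Delta^2}{3\omega d}\ \ge0 .$$

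*Optimality of $1/3$.* Over $\mathbb C$, take a reduced irreducible fibre whose only singularity is an ordinary $n$-fold point, where $n\ge3$ is prime. Such fibres occur in pencils of plane curves of large degree. After a base change of degree $n$, the only singularity is the cone over a smooth plane curve of degree $n$. Its minimal resolution is relatively minimal. So
$$n\chi_\pi=\binom n3,\qquad nK_\pi^2=-\Delta^2=n(n-2)^2.$$
The ratio of $8\chi_\pi-K_\pi^2$ to $-\Delta^2/n$ is $\frac{n+2}{3(n-2)}$, which tends to $\frac13$. **Q.E.D.**

### *3.4 Proof of Theorem C*

All local contributions to $8\chi_\pi-K_\pi^2$ are nonnegative. So we may work locally, with $d=e$. Choose $z$ such that $z^d$ is a uniformizer of $R$. Then
$$\mathcal A=\bigoplus_{j=0}^{d-1}\mathcal O_S(\lfloor jF/d\rfloor)\,z^j .\tag{13}$$

Suppose that condition 1 or condition 2 holds. Then each $\lfloor jF/d\rfloor$ is a rational multiple of $F$. By Lemma 1.1, $\tau(V)=d\tau(S)$ and $K_V$ is nef. Under condition 1 the map $V\to S$ is étale. So in both cases $V$ has at worst rational double points. Its minimal resolution is therefore $\tilde S$, and $\tau(\tilde S)=\tau(V)=d\tau(S)$.

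Conversely, suppose that $\tau(\tilde S)=d\tau(S)$ and that $d\nmid m$. Then equality holds throughout (12) at each step of any tower with prime degrees. So at each step $c=0$, $D^2=0$, and $\Delta$ is a rational multiple of the fibre.

It follows that $\tilde S\to S$ is a morphism, and that $K_{\tilde S}$ has degree zero on the curves contracted by $\tilde S\to V$. Hence $V$ has at worst rational double points.

It remains to show that $F_0$ is reduced. Choose the tower to pass through the subextension of degree $d_0=\gcd(d,m)$. This subextension gives an étale cover of $S$. Its fibre is $m/d_0$ times the pullback of $F_0$. The next step has a prime degree $n$ which does not divide $m/d_0$, so $B\ne0$ for that step. By (13), its divisor $D$ is the fibre minus $B$. Thus $B^2=D^2=0$. By Zariski's lemma, all components of the fibre have the same multiplicity. So $F_0$ is reduced. **Q.E.D.**

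## 4 Applications

### *4.1 Slopes and Chern numbers of fibres*

Here the ground field is $\mathbb C$. Let $\lambda_f=K_f^2/\chi_f$ be the slope of $f$. The following was known for stabilizing base changes [Ta2, Corollary 4.3].

**Corollary 4.1.** *If $\lambda_f>8$, then $\lambda_{\tilde f}\ge\lambda_f$ for every base change, with equality only if $K_\pi^2=\chi_\pi=0$.*

*Proof.* By Theorem A, $\tilde S$ has positive signature. So $\tilde f$ is not locally trivial, and $\chi_{\tilde f}>0$. Moreover
$$\tfrac1d\big(K_{\tilde f}^2-\lambda_f\chi_{\tilde f}\big)=\lambda_f\chi_\pi-K_\pi^2\ \ge(\lambda_f-8)\chi_\pi\ \ge0 .$$
**Q.E.D.**

Let $c_1^2(F)$ and $c_2(F)$ be the Chern numbers of a fibre, that is, the invariants $K_\pi^2$ and $e_\pi$ of its semistable reduction. Tan's inequality $c_1^2(F)\le2c_2(F)$ is the case of the next statement in which $F_d$ is semistable.

**Corollary 4.2.** *Let $F_d$ be the minimal fibre obtained from $F$ by a local base change of degree $d$. For every $d$,*
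$$2c_2(F)-c_1^2(F)\ \ge\ \tfrac1d\big(2c_2(F_d)-c_1^2(F_d)\big).$$

*Proof.* By [Ta2, Theorem A], the difference of the two sides is $2e_\pi-K_\pi^2=3(8\chi_\pi-K_\pi^2)$. **Q.E.D.**

### *4.2 The conductor of an arithmetic surface*

In the situation of Sect. 1.1, let $F$ be the closed fibre of the minimal regular model. Its Artin conductor, taken with the positive sign, is
$$e(X)=\chi_{\text{ét}}(F)-(2-2g)+\operatorname{Sw}H^1(X_{\overline{\mathbb K}},\mathbb Q_\ell).$$
By Saito's theorem [Sa], this is the order of Deligne's discriminant. Equivalently, $e(X)=12\chi_S-K_S^2$ when the two vectors of Sect. 1.1 are matched by Deligne's isomorphism
$$(\det R\Gamma(X,\mathcal O_X))^{\otimes12}\cong\langle\omega_X,\omega_X\rangle.$$
So $e_\pi=e(X)-\frac1de(X_{\mathbb L})$, and Theorem A gives the following.

**Corollary 4.3.** *For every admissible extension $\mathbb L/\mathbb K$ of degree $d$, in particular for every Galois extension,*
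$$e(X)-\tfrac1d\,e(X_{\mathbb L})\ \ge\ 4\chi_\pi\ \ge\ \tfrac12K_\pi^2\ \ge0 .$$
*Thus the normalized conductor of the minimal regular model never increases along a tower of Galois extensions.*
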